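\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mydef}{Definition}
\newcommand{\RP}{R^{\star}_{P}}
\newcommand{\RL}{R^{\star}_{\mathrm{lin}}}

\begin{document}
\title{Private Coded Caching: A Factor of Three in General, and the Linear Tradeoff for Large Libraries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ravindrakumar et al.\ (2016) introduced \emph{private coded caching}, in which each of $K$ users must recover one of $N$ files and learn nothing about the rest. They determined the optimal rate within a factor of $16$, except for small caches when $N<K$. Fang, Liu and Kang (2026) obtained the factor $9/2$ for all parameters, in a model that also hides the demands. We prove a lower bound that reduces the factor to $3$ in both models, for all parameters. The factor improves to $2$ if $K\le 2N$, and to $2+O(N^{-1/3})$ for every $K$. For linear schemes we close the gap asymptotically: if $N>K$, no linear scheme beats the known secret sharing scheme by more than a factor of $(N-1)/(N-K)$. The same argument shows that the Maddah-Ali--Niesen scheme is asymptotically optimal among linear schemes for ordinary coded caching, for any fixed number of users and a large library.
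\end{abstract}

\section{Introduction}
Caches placed near users let a network move traffic away from its busiest hours. Maddah-Ali and Niesen \cite{MN} showed that suitably filled caches also allow one coded transmission to serve many different requests. Such transmissions mix the files of several users, which is a concern when each user is entitled to only one file.

Ravindrakumar, Panda, Karamchandani and Prabhakaran \cite{RPKP} therefore required that a user's cache and the broadcast together reveal nothing about the files it did not request. They gave a scheme based on secret sharing and showed, by a cut-set argument, that its rate is at most $16$ times the optimum. The guarantee excludes the smallest caches when there are more users than files.

This paper gives two converses. The first holds for arbitrary schemes. It uses a demand in which every file is requested by a group of users, and compares each member of a group with a member of the next group. The errors in these comparisons telescope. This gives the factor $3$ for all parameters, and the factor $2$ when $K\le 2N$. The second converse holds for linear schemes, with no restriction on how files are mixed in the caches. It matches the known achievable tradeoff as the library grows, for every number of users and every cache size.

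The closest work is that of Fang, Liu and Kang. They found the two endpoints of the tradeoff in \cite{FLK1} and the whole tradeoff for three users in \cite{FLK3}. In \cite{FLK2} they improved the scheme of \cite{RPKP} by sharing differences of files, and proved a gap of $9/2$ when demands must also be hidden. Their converse also covers file-private schemes whose broadcasts are all independent of the library. We use their scheme, and our contribution is on the converse side. For caching without privacy, Yu, Maddah-Ali and Avestimehr \cite{YMA} proved a gap of $2.00884$. For large libraries they found the exact tradeoff when $K\le5$, and on roughly the upper half of the memory range otherwise. Our first converse builds on their successive decoding argument. Converses specific to linear caching schemes were obtained by Cao and Xu \cite{CX} for $N=K=3$.

Section~\ref{sec:setup} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:scheme} recalls the scheme. The general converse is in Section~\ref{sec:lower} and the linear one in Section~\ref{sec:linear}. Section~\ref{sec:discussion} gives consequences and says what remains open. The gap calculations are in the Appendix.

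\section{Problem Formulation}\label{sec:setup}
\noindent\emph{Notation:} We write $[n]=\{1,\dots,n\}$ and $Y_A=(Y_i:i\in A)$, with $[0]$ empty.

We use the model of \cite{RPKP} with $N,K\ge2$. A server holds independent uniform files $W_1,\dots,W_N$ of $F$ bits each, and may use private randomness. Before the demands are known, it gives user $k\in[K]$ a cache $Z_k$ of $MF$ bits. Once a demand $d\in[N]^K$ is announced, it broadcasts a message $X_d$ of $RF$ bits. A scheme is $(\epsilon,\delta)$-\emph{private} if, for every $d$ and $k$, user $k$ recovers $W_{d_k}$ from $(Z_k,X_d)$ with error probability at most $\epsilon$, and
\[
I(W_{[N]\setminus\{d_k\}};Z_k,X_d)\le\delta .
\]
\begin{mydef}
A pair $(M,R)$ is \emph{privately achievable} if $(\epsilon,\delta)$-private schemes exist for all $\epsilon,\delta>0$ and large enough $F$. The infimum of such $R$ is $\RP(M)$.
\end{mydef}
Feasibility requires $M\ge1$ and $R\ge1$ \cite{RPKP}. Throughout we put $\mu=M-1\ge 0$ and $a=N-1$.

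\begin{mydef}
A scheme is \emph{linear} if the files and the server's randomness are independent uniform vectors over a finite field, every $Z_k$ and $X_d$ is a linear function of them, and error and leakage are zero. We write $\RL(M)$ for the least rate at memory $M$ in the closure of the pairs attained by linear schemes.
\end{mydef}

\section{Main Results}\label{sec:results}
Let $G(m)$, $m\ge0$, be the piecewise linear function with corners $\bigl(\frac{t}{K-t},\frac{K}{t+1}\bigr)$, $0\le t\le K-1$, and with $G(m)=1$ for $m\ge K-1$. Between corners $t-1$ and $t$ it equals
\begin{equation}\label{eq:lines}
\ell_t(m)=1+2\rho_t-\sigma_t m,\qquad \rho_t=\frac{K-t}{t+1},\qquad
\sigma_t=\frac{(K-t)(K-t+1)}{t(t+1)}\ge\frac{t+1}{t}\rho_t^2 .
\end{equation}
Since $\sigma_t$ decreases in $t$, we have $G=\max\{1,\ell_1,\dots,\ell_{K-1}\}$. On the $t$-th segment,
\begin{equation}\label{eq:elastic}
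\sigma_t m\le\frac{K-t+1}{t+1}\le G(m).
\end{equation}
Hence $mG(m)$ is nondecreasing, that is,
\begin{equation}\label{eq:scale}
G(m)\le\alpha\, G(\alpha m)\qquad\text{for }\alpha\ge1 .
\end{equation}
The scheme of \cite{RPKP} has rate $R_C(M)\le G(\mu/N)$. The following improvement of it is our benchmark.

\begin{theorem}[{\cite[Theorem 1]{FLK2}}]\label{thm:ach}
The rate $R_A(M)\triangleq G\bigl(\frac{M-1}{N-1}\bigr)$ is privately achievable for all $M\ge1$.
\end{theorem}
In our model this rate is attained by linear schemes, so $\RP\le\RL\le R_A$. Our first result is a family of lower bounds.

\begin{theorem}\label{thm:lower}
Let $c\ge1$ and $1\le B\le N-1$ be integers. Assume $K\ge B+2$ if $c=1$, and $K\ge cN$ if $c\ge2$. Then
\[
\RP(M)\ge 1+cB-\kappa(c,B)\,(M-1),
\]
where
\[
\kappa(c,B)=c-1+\frac{B}{N-1}\left[\binom c2+1\right]+c^2\sum_{b=2}^{B}\frac{B-b+1}{N-b}.
\]
\end{theorem}
For $c\geq 2$ these bounds can exceed $N$, which is needed when users far outnumber files. They imply the following.

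\begin{theorem}\label{thm:gap}
For all $N,K\ge2$ and $M\ge1$:
\begin{enumerate}
\item[(a)] $R_A(M)\le 3\RP(M)$.
\item[(b)] If $K\le2N$, then $R_A(M)\le2\RP(M)$. If $K\le N$, then also $R_C(M)\le 2\RP(M)$.
\item[(c)] $R_A(M)\le\bigl(2+O(N^{-1/3})\bigr)\RP(M)$, uniformly in $K$ and $M$.
\end{enumerate}
\end{theorem}
The constant in (b) cannot be lowered. For $N=K=2$ and $M=1$ we have $R_A=R_C=2$, while $\RP=1$ \cite{RPKP}. So for $N\ge K$, the best constant that can replace $16$ in \cite[Theorem 3]{RPKP} is exactly $2$. For general parameters, (a) and \eqref{eq:scale} place the original scheme within a factor $3N/(N-1)$ of the optimum, with no cache size excluded.

For linear schemes the factor $2$ disappears as the library grows.

\begin{theorem}\label{thm:linear}
If $N>K$, then for all $M\ge1$,
\[
G\!\left(\frac{M-1}{N-K}\right)\le\RL(M)\le G\!\left(\frac{M-1}{N-1}\right).
\]
In particular, $R_A(M)\le\frac{N-1}{N-K}\RL(M)$. Moreover, for all $N$ and $K$,
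\[
R_A(M)\le\bigl(1+O(\min\{M,N\}^{-1/2})\bigr)\RL(M),
\]
with an absolute implied constant.
\end{theorem}
Thus $\RL(1+mN)\to G(m)$ as $N\to\infty$, for every $K$ and $m$. The limit is exact between the corners as well as at them.

\section{Achievability Scheme}\label{sec:scheme}
For completeness we recall the scheme of \cite{FLK2}. We omit its masking of demands, and what remains is linear.

Fix $0\le t\le K-1$, and let $z=\binom{K-1}{t-1}$ (zero if $t=0$) and $h=\binom{K-1}{t}$. View each file as a vector of $h$ symbols over a large field of characteristic two. Take an invertible Vandermonde matrix $[P_0\ P_1]$ with rows indexed by the $t$-subsets of $[K]$, where $P_0$ consists of the first $z$ columns. With independent uniform vectors $\xi_n$, form the shares
\[
S_n=P_0\xi_n+P_1(W_n-W_N)\quad(n<N),\qquad S_N=0 .
\]
Let $S_n^k$ be the $z$ entries whose index contains $k$, and $\bar S_n^k$ the other $h$ entries. Any $z$ rows of $P_0$ are independent, so eliminating $\xi_n$ gives matrices $C_k$ and $A_k$, with $A_k$ invertible, such that
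\begin{equation}\label{eq:elim}
\bar S_n^k-C_kS_n^k=A_k(W_n-W_N)\qquad\text{for all }n .
\end{equation}
Draw an independent uniform key $\tau_V$ for each $(t+1)$-subset $V\subseteq[K]$. User $k$ stores $S_n^k$ for $n<N$, and $E_{k,L}=\tau_{L\cup\{k\}}-(A_kW_N)_L$ for each $t$-subset $L\not\ni k$. The server sends
\[
Y_V=\tau_V+\sum_{j\in V}S_{d_j,V\setminus\{j\}}\qquad\text{for every }V .
\]
From the $Y_V$ with $k\in V$, user $k$ obtains $\bar S^k_{d_k}+A_kW_N$, and then $A_kW_{d_k}$ by \eqref{eq:elim}. Its cache and the $Y_V$ with $k\notin V$ are jointly uniform given the files. Together with $W_{d_k}$ they determine the remaining $Y_V$, so the leakage is zero. Counting symbols gives $M=1+at/(K-t)$ and $R=K/(t+1)$. Memory sharing yields Theorem~\ref{thm:ach}.

\section{Lower Bound and Order-Optimality}\label{sec:lower}
Fix a privately achievable pair $(M,R)$ and a sequence of schemes with $\epsilon,\delta\to0$ and $F\to\infty$. Divide all joint entropies of the finitely many variables $W_n,Z_k,X_d$ by $F$, and pass to a subsequence along which they converge. Then average over all relabelings of users and files, with each demand relabeled accordingly, as in \cite{Tian}.

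In this section $H$ and $I$ refer to the resulting set function. It obeys all Shannon inequalities and is invariant under relabeling. The files are independent with $H(W_n)=1$, and $H(Z_k)\le M$, $H(X_d)\le R$. By Fano's inequality and the leakage constraint,
\[
H(W_{d_k}\mid Z_k,X_d)=0,\qquad I(W_{[N]\setminus\{d_k\}};Z_k,X_d)=0 .
\]
The next facts also appear in \cite{FLK2,FLK3}.

\begin{lemma}\label{lem:basic}
For all $n$, $k$ and $d$:
\begin{enumerate}
\item[(i)] $H(W_n\mid Z_k)=1$;
\item[(ii)] $I(W_{[N]\setminus\{d_k\}};Z_k,X_d\mid W_{d_k})=0$;
\item[(iii)] $H(Z_k\mid X_d,W_{d_k})\le\mu$ if $d$ is not constant.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (i), apply privacy to a demand with $d_k\ne n$. Part (ii) holds because $(Z_k,X_d)$ determines $W_{d_k}$. In (iii), some user does not request $W_{d_k}$, so $H(W_{d_k}\mid X_d)=1$. Hence $M\ge H(Z_k\mid X_d)=1+H(Z_k\mid X_d,W_{d_k})$.
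\end{IEEEproof}

We now prove Theorem~\ref{thm:lower}. Let $d_j=\lceil j/c\rceil$ for $j\le\min\{K,cN\}$, and $d_j=1$ for any other user. Users $(b-1)c+1,\dots,bc$ form \emph{group} $b$. Write $X=X_d$, and put
\[
h_0=H(X),\qquad h_j=H(X\mid Z_{[j]},W_{[d_j]})\quad(1\le j\le cB+1).
\]
Then $R\ge\sum_{j=1}^{cB+1}(h_{j-1}-h_j)$. We bound the terms separately for users who request a new file and users who repeat a request.

\subsection{The first user of a group}
For $j=bc+1$ with $0\le b\le B$, user $j$ decodes $W_{b+1}$. So
\begin{equation}\label{eq:first}
h_{j-1}-h_j\ge I(X;W_{b+1}\mid Z_{[j]},W_{[b]})=1-p_b,\qquad
p_b\triangleq I(W_{b+1};Z_{[bc+1]}\mid W_{[b]}).
\end{equation}
By Lemma~\ref{lem:basic}(i), $p_0=0$.

Let $1\le b\le B$. The hypotheses give $bc+1\le K-1$, so there is a nonconstant demand $e$ in which users $1,\dots,bc+1$ all request $W_1$. By Lemma~\ref{lem:basic}(ii) and (iii),
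\[
I(W_2,\dots,W_N;Z_{[bc+1]}\mid W_1)\le I(W_2,\dots,W_N;Z_1,X_e\mid W_1)+\sum_{k=2}^{bc+1}H(Z_k\mid X_e,W_1)\le bc\mu .
\]
The left side equals $\sum_{i=1}^{N-1}I(W_{i+1};Z_{[bc+1]}\mid W_{[i]})$. A term with $i<b$ is at least $p_i$. A term with $i\ge b$ is at least $p_b$, by independence and symmetry of the files. Therefore
\begin{equation}\label{eq:p}
\sum_{i=1}^{b-1}p_i+(N-b)p_b\le bc\mu .
\end{equation}

\subsection{The other users of a group}
Let $c\ge2$, $1\le b\le B$ and $(b-1)c+2\le j\le bc$. Here
\begin{equation}\label{eq:split}
h_{j-1}-h_j=H(Z_j\mid Z_{[j-1]},W_{[b]})-H(Z_j\mid X,Z_{[j-1]},W_{[b]}).
\end{equation}
Bounding the last term by $\mu$ would cost $\mu$ for every such user. Instead, define
\[
g_1=\mu,\qquad g_i=H(Z_{(i-1)c+1}\mid X,Z_{[(i-1)c]},W_{[i]})\quad(2\le i\le B+1).
\]
The last term of \eqref{eq:split} is at most $g_b$. For $b=1$ this is Lemma~\ref{lem:basic}(iii). For $b\ge2$, drop the caches of group $b$ from the conditioning and exchange $j$ with the first user of its group, which leaves $d$ unchanged.

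The first term of \eqref{eq:split} does not involve $X$. By symmetry we may therefore replace $j$ in it by user $k=bc+1$, who decodes $W_{b+1}$:
\begin{align*}
H(Z_j\mid Z_{[j-1]},W_{[b]})&\ge H(Z_k\mid X,Z_{[j-1]},W_{[b]})\\
&=H(W_{b+1}\mid X,Z_{[j-1]},W_{[b]})+H(Z_k\mid X,Z_{[j-1]},W_{[b+1]})\\
&\ge 1-q_j+g_{b+1},
\end{align*}
where $q_j\triangleq I(W_{b+1};X,Z_{[j-1]}\mid W_{[b]})$. Thus $h_{j-1}-h_j\ge1-q_j+g_{b+1}-g_b$.

Let $\bar q_b$ be the mean of the $c-1$ numbers $q_j$ of group $b$. On summing, the $g_b$ telescope. So all the users considered in this subsection together contribute at least
\begin{equation}\label{eq:others}
(c-1)\sum_{b=1}^{B}(1-\bar q_b)-(c-1)\mu .
\end{equation}

To bound the $\bar q_b$, put $\Phi(i,b)=I(W_{b+1},\dots,W_N;X,Z_{[i]}\mid W_{[b]})$. Then
\begin{align*}
\Phi(1,1)&=0,\\
\Phi(i+1,b)&\le\Phi(i,b)+\mu\qquad(i<bc),\\
\Phi(bc,b+1)&=\Phi(bc,b)-I(W_{b+1};X,Z_{[bc]}\mid W_{[b]})\le\Phi(bc,b)-\bar q_b .
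\end{align*}
The first two lines follow from Lemma~\ref{lem:basic}(ii) and (iii), and the third from the chain rule. For $j$ in group $b$ as above, they give
\[
\Phi(j-1,b)\le(j-2)\mu-\sum_{i=1}^{b-1}\bar q_i .
\]
On the other hand, independence of the files gives
\[
\Phi(j-1,b)\ge\sum_{n>b}I(W_n;X,Z_{[j-1]}\mid W_{[b]})=(N-b)q_j .
\]
The equality holds because exchanging files $n$ and $b+1$, together with their groups, fixes $d$ and the users in $[j-1]$. Averaging over $j$,
\begin{equation}\label{eq:q}
\sum_{i=1}^{b-1}\bar q_i+(N-b)\bar q_b\le\Bigl(bc-\frac c2-1\Bigr)\mu .
\end{equation}

\subsection{Combining the bounds}
Let $x_b=p_b+(c-1)\bar q_b$, with $x_b=p_b$ if $c=1$. By \eqref{eq:first} and \eqref{eq:others},
\[
R\ge1+cB-(c-1)\mu-\sum_{b=1}^Bx_b .
\]
By \eqref{eq:p} and \eqref{eq:q},
\begin{equation}\label{eq:system}
\sum_{i=1}^{b-1}x_i+(N-b)x_b\le\left[\binom c2+1+(b-1)c^2\right]\mu\qquad(1\le b\le B).
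\end{equation}
With $\Sigma_b=x_1+\dots+x_b$, the left side is $(N-b)\Sigma_b-(N-b-1)\Sigma_{b-1}$. Since $N-b-1\ge0$, induction on $b$ shows that $\Sigma_B$ is largest when \eqref{eq:system} holds with equality for every $b$. In that case
\[
x_1=\frac{\binom c2+1}{N-1}\,\mu,\qquad x_b-x_{b-1}=\frac{c^2\mu}{N-b}\quad(b\ge 2).
\]
Summing the $x_b$ proves Theorem~\ref{thm:lower}. Theorem~\ref{thm:gap} follows by choosing $c$ and $B$ for each line $\ell_t$, which we do in the Appendix.

\section{Linear Schemes}\label{sec:linear}
Fix a linear scheme with $N>K$. We identify each variable with the space of linear forms that it determines. In this section $H$ is dimension divided by the dimension of a file, and no averaging over labels is assumed. Joint variables correspond to sums of subspaces, and $I(A;A')=H(A\cap A')$. Lemma~\ref{lem:basic} remains valid, with the same proof.

\subsection{Dividing the rate among the users}
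Let $e$ be a demand with distinct entries. Since $W_{e_k}\subseteq Z_k+X_e$, each vector in a basis of $W_{e_k}$ is the sum of a vector of $Z_k$ and a vector of $X_e$. Let $D_k\subseteq X_e$ be the span of the latter vectors. Then
\begin{equation}\label{eq:D}
Z_k+D_k=Z_k+W_{e_k},
\end{equation}
and $H(D_k)=1$ by Lemma~\ref{lem:basic}(i). We fix these subspaces once for each $e$. For integers $0\le s\le K$ and $\lambda\ge1$, define
\[
\gamma_e(s,\lambda)=\min_{T\subseteq X_e}\Bigl\{\lambda H(T)+\sum_{k=1}^sH(D_k\mid T)\Bigr\},\qquad
\Delta_e(s,\lambda)=\gamma_e(s,\lambda)-\gamma_e(s-1,\lambda)\quad(s\ge1),
\]
where $T$ ranges over subspaces. The function $\gamma_e$ is a subspace analogue of the rank formula for a union of $\lambda$ matroids \cite{Edmonds}, and a linear form of the Gray--Wyner tradeoff \cite{GW}.

Clearly $\Delta_e\ge0$ and $\gamma_e(0,\lambda)=0$. Taking $T=X_e$ gives
\begin{equation}\label{eq:budget}
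\sum_{s=1}^K\Delta_e(s,\lambda)\le\lambda R .
\end{equation}
If $s\le\lambda$, then $\lambda H(T)\ge\sum_{k\le s}H(D_k\cap T)$, so $T=0$ is a minimizer. Hence
\begin{equation}\label{eq:small}
\Delta_e(s,\lambda)=H(D_s)=1\qquad(s\le\lambda).
\end{equation}

\begin{lemma}\label{lem:step}
Let $T$ attain $\gamma_e(s,\lambda)$, and let $U$ be any subspace containing $W_{e_1},\dots,W_{e_{s-1}}$. Then
\[
\lambda H(T\mid U)-\sum_{k<s}I(Z_k;T\mid U)+H(W_{e_s}\mid Z_s,T)\le\Delta_e(s,\lambda).
\]
\end{lemma}
\begin{IEEEproof}
Put $T_0=T\cap U$, so that $H(T\mid U)=H(T)-H(T_0)$. For $k<s$, \eqref{eq:D} shows that $D_k\cap T$ lies in both $Z_k+U$ and $T$. Therefore
\[
I(Z_k;T\mid U)\ge H(D_k\cap T\mid U)=H(D_k\cap T)-H(D_k\cap T_0)=H(D_k\mid T_0)-H(D_k\mid T).
\]
Also $H(W_{e_s}\mid Z_s,T)\le H(D_s\mid T)$, again by \eqref{eq:D}. The left side in the lemma is thus at most
\[
\gamma_e(s,\lambda)-\Bigl\{\lambda H(T_0)+\sum_{k<s}H(D_k\mid T_0)\Bigr\}.
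\]
The expression in braces is at least $\gamma_e(s-1,\lambda)$.
\end{IEEEproof}

\subsection{Changing one request at a time}
Fix a demand $d$ with distinct entries. Let $W'$ be the sum of the $N-K$ files not requested in $d$, and let $Q=X_d+W_{d_1}+\dots+W_{d_K}$. Lemma~\ref{lem:basic}(iii) and (ii) give, for every $k$,
\begin{equation}\label{eq:Q}
H(Z_k\mid Q)\le\mu,\qquad H(W'\mid Z_k,Q)=N-K .
\end{equation}
For an unrequested file $n$, let $d^{s,n}$ be $d$ with its $s$-th entry replaced by $n$.

Start from any $U\supseteq Q$. Apply Lemma~\ref{lem:step} to $e=d^{s,n}$ for each unrequested $n$ in turn, adding $T$ to the current subspace each time. By the chain rule and subadditivity, the final subspace $U'\supseteq U$ satisfies
\begin{equation}\label{eq:sweep}
\lambda H(U'\mid U)-\sum_{k<s}I(Z_k;U'\mid U)+H(W'\mid Z_s,U')\le\sum_n\Delta_{d^{s,n}}(s,\lambda).
\end{equation}

Now fix $1\le t\le K$ and $0\le j\le K-t$. Set $U_{t+1}=Q$. For $\lambda=t,t-1,\dots,1$, let $U_\lambda$ be the subspace that \eqref{eq:sweep} produces from $U=U_{\lambda+1}$ with $s=j+\lambda$. We add these $t$ inequalities and collect the terms on the left.
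\begin{itemize}
\item The first terms sum to $\sum_\lambda\lambda H(U_\lambda\mid U_{\lambda+1})=\sum_\lambda H(U_\lambda\mid Q)$.
\item For a user $k\le j$, the subtracted terms sum to $I(Z_k;U_1\mid Q)\le\mu$.
\item For the user $k=j+\lambda$, they sum to $I(Z_k;U_{\lambda+1}\mid Q)\le I(Z_k;U_\lambda\mid Q)$.
\end{itemize}
For $k=j+\lambda$, \eqref{eq:Q} gives
\[
H(U_\lambda\mid Q)-I(Z_k;U_\lambda\mid Q)+H(W'\mid Z_k,U_\lambda)=H(U_\lambda,W'\mid Z_k,Q)\ge N-K .
\]
Consequently
\[
\sum_{\lambda=1}^t\sum_n\Delta_{d^{j+\lambda,n}}(j+\lambda,\lambda)\ge t(N-K)-j\mu .
\]
Let $\bar\Delta(s,\lambda)$ be the mean of $\Delta_e(s,\lambda)$ over all demands $e$ with distinct entries. If $d$ is uniform among these demands and $n$ is a uniform unrequested file, then $d^{s,n}$ is again uniform. Writing $m'=\mu/(N-K)$, we obtain
\begin{equation}\label{eq:diag}
\sum_{\lambda=1}^t\bar\Delta(j+\lambda,\lambda)\ge t-jm'\qquad(0\le j\le K-t).
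\end{equation}

\subsection{Proof of Theorem~\ref{thm:linear}}
Sum $\bar\Delta(s,\lambda)$ over $1\le s\le K$ and $1\le\lambda\le t$. By \eqref{eq:budget}, the total is at most $\binom{t+1}2R$. The $\binom t2$ pairs with $s<\lambda$ contribute $1$ each, by \eqref{eq:small}. The diagonals $s-\lambda=j$ with $0\le j\le K-t$ are bounded by \eqref{eq:diag}, and all other terms are nonnegative. Hence
\begin{equation}\label{eq:linfinal}
\binom{t+1}2R\ge\binom t2+(K-t+1)t-\binom{K-t+1}2m' .
\end{equation}
This reads $R\ge\ell_t(m')$ for $t<K$, and $R\ge1$ for $t=K$. So $R\ge G(m')$, and the ratio $(N-1)/(N-K)$ follows from \eqref{eq:scale}.

For the last assertion let $v=\min\{M,N\}$. By Theorem~\ref{thm:gap}(a) we may assume that $v$ is large. Put $K'=\lceil N/\sqrt v\rceil$. If $K\le K'$, the ratio just proved suffices.

Otherwise, keep only $K'$ users, and put $m=\mu/a$ and $m''=\mu/(N-K')$. The convex function $x\mapsto\bigl(\frac1{K'}+\frac x{1+x}\bigr)^{-1}$ passes through the corners of the $K'$-user version of $G$, and so lies below it. Also $R_A\le1+1/m$, since $\ell_t(m)\le1+2\rho_t-\rho_t^2m\le1+1/m$. Therefore
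\[
\frac{R_A(M)}{\RL(M)}\le\Bigl(1+\frac1m\Bigr)\Bigl(\frac1{K'}+\frac{m''}{1+m''}\Bigr)\le\frac{1+1/m}{K'}+\frac{N-1}{N-K'}=1+O(v^{-1/2}).
\]

\section{Discussion}\label{sec:discussion}
The full scheme of \cite{FLK2} attains $R_A$ while also hiding the demands, and its broadcasts are independent of the library. Additional constraints can only raise the optimal rate. So the bounds on $R_A$ in Theorem~\ref{thm:gap} also hold under joint file and demand privacy, where they replace the factor $9/2$. They hold as well when the files must be protected from an eavesdropper in the sense of \cite{STC}.

Section~\ref{sec:linear} also applies to linear schemes without privacy. Take $Q=W_{d_1}+\dots+W_{d_K}$ and $m'=M/(N-K)$. In place of \eqref{eq:Q} we have $H(Z_k\mid Q)\le M$ and $H(W'\mid Z_k,Q)\ge N-K-M$. In \eqref{eq:small} we have $H(D_s)\ge H(W_{e_s}\mid Z_s)$, whose mean over $e$ is at least $1-M/N\ge1-m'$. The first two terms on the right of \eqref{eq:linfinal} are therefore multiplied by $1-m'$, which gives
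\[
R\ge\frac{2K-t+1}{t+1}-\frac{K(K+1)}{t(t+1)}\cdot\frac M{N-K}\qquad(1\le t\le K).
\]
These are the lines of the Maddah-Ali--Niesen tradeoff, with $N-K$ in place of $N$. For every fixed $K$, that scheme is thus asymptotically optimal among linear schemes as $N\to\infty$. The corresponding result of \cite{YMA} covers nonlinear schemes too, but gives the entire curve only for $K\le5$.

The statement one would most like is Theorem~\ref{thm:linear} with $\RP$ in place of $\RL$, and we have not proved it. Linearity is used to form the subspaces $D_k$ and the intersections in Lemma~\ref{lem:step}, which need not exist for general random variables. We also do not know the best constant in Theorem~\ref{thm:gap}(a), beyond the fact that it lies between $2$ and $3$. Finally, $R_A$ is not exactly optimal at finite $N$. Rate one is attained at $M=(N-1)(K-1)$ \cite{FLK1}, and there is an extra corner for $N=K=3$ \cite{FLK3}.

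\appendix[Proof of Theorem~\ref{thm:gap}]
Write $R=\RP(M)$ and $m=\mu/a$. Since $R\ge1$, it suffices to compare $R$ with each line $\ell_t$. Fix $t$ and write $\rho=\rho_t$, noting that $1+2\rho\le K$.

Jensen's inequality for the concave function $x\mapsto x/(a-B+x)$ gives
\begin{align}
\kappa(1,B)&=\sum_{x=1}^B\frac x{a-B+x}\le\frac{B(B+1)}{2N-1-B},\label{eq:k1}\\
a\,\kappa(c,B)&\le a(c-1)+B\left[\binom c2+1\right]+\frac{ac^2B(B-1)}{2a-B}.\label{eq:k2}
\end{align}
Let $r>0$ be real with $\lceil r\rceil\le\min\{a,K-2\}$. Average the bounds for $c=1$ and $B\in\{\lfloor r\rfloor,\lceil r\rceil\}$ so that $B$ has mean $r$. (For $B=0$ the bound is $R\ge1$.) The variance of $B$ is at most $1/4$, so \eqref{eq:k1} yields
\begin{equation}\label{eq:interp}
R\ge1+r-\frac{(r+\frac12)^2}{2N-1-\lceil r\rceil}\,\mu .
\end{equation}

\noindent\emph{Part (b).} If $\rho\le\frac12$, then $\ell_t\le2\le2R$. Otherwise take $r=\rho-\frac12$. Then $\lceil r\rceil\le\lceil K/2\rceil-1\le\min\{a,K-2\}$, so \eqref{eq:interp} applies.

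If $K\le2N$, then $\lceil r\rceil\le\rho+\frac12\le\frac{2a}{t+1}+1$. The denominator in \eqref{eq:interp} is then at least $\frac{2at}{t+1}$, and by \eqref{eq:lines},
\[
2R\ge1+2\rho-\frac{t+1}t\rho^2m\ge\ell_t(m).
\]
If $K\le N$, then $\lceil r\rceil+1\le\rho+\frac32\le2\rho+1\le\frac{2N}{t+1}$. The denominator is at least $\frac{2Nt}{t+1}$, and so $2R\ge\ell_t(\mu/N)$.

\medskip
\noindent\emph{Part (a).} Define $r$ by $3(1+r)=1+2\rho$, so that $K\ge3r+3$. If $r\le0$, then $\ell_t\le3\le3R$. For $r>0$, since $\sigma_t\ge\rho^2$, it suffices to prove
\begin{equation}\label{eq:goal}
R\ge1+r-\Bigl(\frac34r^2+r+\frac13\Bigr)m,
\end{equation}
where the coefficient of $m$ equals $\rho^2/3$.

\emph{Case 1: $r\le\lceil2a/3\rceil$.} Here \eqref{eq:interp} applies, and its denominator is at least $4a/3$. Since $\frac34(r+\frac12)^2\le\frac34r^2+r+\frac13$, we get \eqref{eq:goal}.

\emph{Case 2: $r>\lceil2a/3\rceil$.} Take $B=\lceil a/2\rceil$, and write $r=(c_0+\theta)B$ with an integer $c_0\ge1$ and $0<\theta\le1$. We apply Theorem~\ref{thm:lower} with $c=c_0$ and $c=c_0+1$. To check its hypotheses, note first that $K\ge B+2$. If $c_0=1$, then $K\ge3r+3\ge2N$. If $c_0\ge2$, then
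\[
K\ge3c_0B+3\ge(c_0+1)(2B+1)\ge(c_0+1)N,
\]
because $(c_0-2)(B-1)\ge0$.

The inequality $4B-3\le2a$ is equivalent to $\frac{a(B-1)}{2a-B}\le\frac{4B-3}6$. Using this and $a\le2B$ in \eqref{eq:k2},
\[
a\,\kappa(c,B)\le\frac23(cB)^2+\frac32cB-B .
\]
Averaging the two bounds with weights $1-\theta$ and $\theta$ gives
\[
R\ge1+r-\Bigl(\frac23r^2+\frac23B^2\theta(1-\theta)+\frac32r-B\Bigr)m .
\]
So \eqref{eq:goal} holds provided that
\[
E\triangleq\frac{r^2}{12}-\frac r2+B+\frac13-\frac23B^2\theta(1-\theta)\ge0 .
\]
We check this in three cases.
\begin{itemize}
\item If $c_0=1$, then $E=\frac1{12}B^2(1-3\theta)^2+\frac12B(1-\theta)+\frac13>0$.
\item If $B=1$, then $E\ge\frac{r^2}{12}-\frac r2+\frac76\ge\frac76-\frac34>0$.
\item If $c_0\ge2$ and $B\ge2$, then $\frac23B^2\theta(1-\theta)\le\frac{r^2}{24}$, so $E\ge\frac{r^2}{24}-\frac r2+\frac73\ge\frac73-\frac32>0$.
\end{itemize}

\noindent\emph{Part (c).} By (a) and (b), we may assume that $a$ is large and $K>2N$. We may also assume $G(m)>2$. Choose $t$ with $G(m)=\ell_t(m)$, so that $\rho>\frac12$, and put $\eta=a^{-1/3}$. We claim that
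\begin{equation}\label{eq:asym}
2R\ge1+2\rho-(1+O(\eta))\frac{t+1}t\rho^2m .
\end{equation}
By \eqref{eq:lines} and \eqref{eq:elastic}, this implies $2R\ge(1-O(\eta))G(m)$, as required.

If $\rho\le\eta a$, use \eqref{eq:interp} with $r=\rho-\frac12$. Its denominator is at least $(2-\eta)a$, which gives \eqref{eq:asym}.

If $\rho>\eta a=\eta^{-2}$, take
\[
c=\min\bigl\{\lfloor K/N\rfloor,\lceil\eta^2\rho\rceil\bigr\},\qquad B=\lceil\rho/c\rceil .
\]
Then $2\le c\le2\eta^2\rho$ and $\rho\le cB\le(1+2\eta^2)\rho$. Since $\rho\le K/(t+1)$ and $K/\lfloor K/N\rfloor\le3N/2$,
\[
B\le1+\max\Bigl\{\eta a,\frac{3N}{2(t+1)}\Bigr\}.
\]
For large $a$ this gives $B\le a$ and $2a-B\ge\frac{2at}{t+1}(1-2\eta)$. In \eqref{eq:k2}, the first term is at most $ac\le2\rho/\eta\le2\eta\rho^2$, and the second is at most $c^2B=O(\eta^2\rho^2)$. The third is at most $(1+O(\eta))\frac{t+1}{2t}\rho^2$. Theorem~\ref{thm:lower} now gives \eqref{eq:asym}.

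\end{document}
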